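# A short, self-contained proof of the Ngo–Taguchi rates for the Euler scheme with discontinuous drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngo and Taguchi proved strong convergence rates for the Euler–Maruyama scheme when the drift is one-sided Lipschitz, possibly discontinuous, and the diffusion coefficient is Hölder continuous and elliptic. We prove their three main theorems using only calculus, Itô's formula, and the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities. The proof also removes one of their hypotheses and improves two of their bounds.

## 1. The result

Let $W$ be a $d$-dimensional $(\mathcal F_t)$-Brownian motion, and let $X$ solve
$$X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\qquad 0\le t\le T.$$
For $n\ge2$ put $h=T/n$, $t_k=kh$, and $\eta(s)=t_k$ for $s\in[t_k,t_{k+1})$. The Euler scheme is
$$X^n_t=x_0+\int_0^t b(\eta(s),X^n_{\eta(s)})\,ds+\int_0^t\sigma(\eta(s),X^n_{\eta(s)})\,dW_s .$$

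Let $\alpha\in[0,\frac12]$ if $d=1$, and $\alpha=\frac12$ if $d\ge2$. Put $a=\sigma\sigma^{\top}$. We assume that $b$ and $\sigma$ are Borel and that there are constants $K,\lambda\ge1$ such that, for all $s,t,x,y$:

- **(H1)** $|b(t,x)|\le K$ and $\langle x-y,\,b(t,x)-b(t,y)\rangle\le K|x-y|^2$;
- **(H2)** $\lambda^{-1}I\le a(t,x)\le\lambda I$ and $|\sigma(t,x)-\sigma(t,y)|\le K|x-y|^{1/2+\alpha}$;
- **(H3)** $|b(t,x)-b(s,x)|+|\sigma(t,x)-\sigma(s,x)|\le K|t-s|^{1/2}$.

Hölder continuity in time of any order $\beta\ge\frac12$ implies (H3). Matrices carry the operator norm. Constants $C$ depend only on $K,\lambda,T,d$, and constants $C_p$ also depend on $p$. Write
$$Y=X-X^n,\qquad Y_t^*=\sup_{s\le t}|Y_s|,\qquad r_n=\begin{cases}n^{-\alpha},&\alpha>0,\\ 1/\log n,&\alpha=0.\end{cases}$$

**Theorem.** *Assume* (H1)–(H3).

**(a)** *If $\alpha=\frac12$, then in every dimension $\mathbb E(Y_T^*)^p\le C_p\,n^{-p/2}$ for all $p\ge1$.*

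**(b)** *If $d=1$ and $\alpha<\frac12$, then for all stopping times $\tau\le T$ and all $p>1$,*
$$\mathbb E|Y_\tau|\le Cr_n,\qquad \mathbb EY_T^*\le Cr_n\log(2+1/r_n),\qquad \mathbb E(Y_T^*)^p\le C_p\,r_n .$$

### Previous results

Ngo and Taguchi [1, Theorems 2.9–2.11] extended work of Gyöngy and Rásonyi [3] to discontinuous drifts. Besides (H1)–(H3), they assume that the components of $b$ lie in a class $\mathcal A$, defined by a Gaussian-weighted bounded-variation condition. They prove, for $p\ge2$,
$$\sup_\tau\mathbb E|Y_\tau|\le Cr_n,\qquad 
\mathbb EY_T^*\le\begin{cases}Cn^{-2\alpha^2},&\alpha>0,\\ C(\log n)^{-1/2},&\alpha=0,\end{cases}\qquad 
\mathbb E(Y_T^*)^p\le C_p\,r_n. \tag{1}$$
The Theorem contains all of (1). For the middle bound, note that $2\alpha^2<\alpha$ when $0<\alpha<\frac12$.

The proof in [1] imports the Gaussian density estimates of Lemaire and Menozzi [4], which rest on a discrete parametrix series. It extends them to times between grid points and combines them with an approximation argument in $\mathcal A$. It then uses the Yamada–Watanabe functions and a Gronwall-type lemma for processes from [3].

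I know of no other proof of (1) in full generality. Later work treats other classes of drifts, using transformations of the state space or stochastic sewing. For scalar autonomous equations, [2] removes the one-sided Lipschitz condition, with a loss in the rate unless $b$ is integrable, and [5] obtains $L^p$-order $\frac12$ for piecewise Lipschitz drifts. The multidimensional results [6, 7] lose a factor $n^\varepsilon$, and [8, 9] lose logarithmic factors.

### What is new

As in [1], we first bound the error made by freezing the drift and then apply Itô's formula. Each technical component of [1] is replaced by a direct argument, given in full below.

| In [1] | Here |
|---|---|
| Density estimates of [4], extended off the grid | One telescoping sum, at grid points only |
| The class $\mathcal A$ and its approximation lemmas | One change of variables, with no extra hypothesis |
| Two-parameter Yamada–Watanabe functions | The function $\sqrt{\varepsilon^2+\lvert y\rvert^2}$ |
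| Separate proofs of the two supremum bounds, one using the lemma of [3] | One first-exit argument if $\alpha<\frac12$; the usual BDG–Gronwall argument if $\alpha=\frac12$ |

The conclusions are also stronger. For $\alpha=\frac12$ and $p\ge2$, the order in $L^p$ improves from $\frac1{2p}$ to $\frac12$. For $0<\alpha<\frac12$, the bound $n^{-2\alpha^2}$ improves to $n^{-\alpha}\log n$.

Several ideas are borrowed. The statement of Lemma 1 is the upper bound of [4], and freezing $a$ at the end point comes from the parametrix method. The telescoping is Lindeberg's replacement trick; see [10] for a related Duhamel argument with additive noise. The Jacobian argument in Lemma 2 is of the kind used by Alberti and Ambrosio [11] for the variation of monotone maps. Lemma 3 uses the Kac–Khasminskii moment computation, and (7) is the first step of Lenglart's inequality.

## 2. The error from freezing the drift

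Let $g_\Sigma$ be the density of $N(0,\Sigma)$. Put $G_t=g_{4\lambda tI}$, so that $G_s*G_t=G_{s+t}$. If $0<t\le T$, $\lambda^{-1}tI\le\Sigma\le\lambda tI$ and $|\mu|\le Kt$, then
$$\Big(1+\frac{|w|}{\sqrt t}\Big)\,|\nabla^jg_\Sigma(w+\mu)|\le Ct^{-j/2}G_t(w),\qquad j=0,1,2. \tag{2}$$
Indeed, $|w+\mu|^2\ge\frac12|w|^2-K^2t^2$. The left side is therefore at most $Ct^{-(d+j)/2}(1+|w|/\sqrt t)^{3}e^{-|w|^2/(4\lambda t)}$, and half of the exponent absorbs the polynomial.

Write $Z_k=X^n_{t_k}$, $b_k=b(t_k,Z_k)$ and $a_k=a(t_k,Z_k)$. Given $\mathcal F_{t_k}$, the law of $Z_{k+1}$ is $N(Z_k+hb_k,\,ha_k)$. Hence, for $1\le m\le n$, $Z_m$ has the density
$$\rho_m(y)=\mathbb E\,g_{ha_{m-1}}(Z_{m-1}+hb_{m-1}-y).$$

**Lemma 1.** $\rho_m(y)\le CG_{t_m}(y-x_0)$.

*Proof.* Let $N_m=\sup_y\rho_m(y)/G_{t_m}(y-x_0)$ and $N_0=1$. Fix $m$ and $y$. We replace the steps of the scheme, one at a time, by centred Gaussian steps whose covariance is frozen at $y$. Put
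$$\Sigma_k=h\sum_{j=k}^{m-1}a(t_j,y),\qquad q_k=\mathbb E\,g_{\Sigma_k}(Z_k-y)\quad(0\le k<m),$$
and $\Sigma_m=0$, $q_m=\rho_m(y)$.

For $k<m$ let $\theta=t_m-t_k$, $w=Z_k-y$, $B=a_k-a(t_k,y)$, and
$$F(u)=g_{\Sigma_k+uhB}(w+uhb_k),\qquad 0\le u\le1 .$$
Then $\mathbb EF(0)=q_k$. Since $\Sigma_k+hB=\Sigma_{k+1}+ha_k$, conditioning on $\mathcal F_{t_k}$ shows that $\mathbb EF(1)=q_{k+1}$. The heat equation gives
$$F'(u)=h\Big(\tfrac12\operatorname{tr}\big(B\,\nabla^2g_{\Sigma_k+uhB}\big)+\langle b_k,\nabla g_{\Sigma_k+uhB}\rangle\Big)(w+uhb_k).$$

The matrix $\Sigma_k+uhB$ lies between $\lambda^{-1}\theta I$ and $\lambda\theta I$, because it does so at $u=0$ and $u=1$. Since $\sigma$ is bounded, (H2) gives
$$|B|\le C|w|^{1/2}\le C\theta^{1/4}\big(1+|w|/\sqrt\theta\big).$$
So (2) yields $|F'(u)|\le Ch\,\theta^{-3/4}G_\theta(w)$. By the definition of $N_k$ and the convolution property of $G$,
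$$q_{k+1}-q_k\le Ch\,\theta^{-3/4}\,\mathbb E\,G_\theta(Z_k-y)\le Ch\,\theta^{-3/4}N_k\,G_{t_m}(y-x_0).$$

Also $q_0\le CG_{t_m}(y-x_0)$, by (2). Summing over $k$ gives
$$N_m\le C+Ch\sum_{k<m}(t_m-t_k)^{-3/4}N_k .$$
In particular, every $N_m$ is finite. As $h\sum_{k<m}(t_m-t_k)^{-15/16}\le C$, Hölder's inequality with exponents $\frac54$ and $5$ gives $N_m^5\le C+Ch\sum_{k<m}N_k^5$. The discrete Gronwall inequality now gives $N_m\le C$. ∎

**Lemma 2.** *Let $f=b(s,\cdot)$ for some $s$. For $0<t\le T$ and $v,z\in\mathbb R^d$,*
$$\int|f(x+v)-f(x)|\,G_t(x-z)\,dx\le C|v|/\sqrt t .$$

*Proof.* Mollification preserves (H1) and converges boundedly almost everywhere, so we may assume that $f$ is smooth. Then $|f(x+v)-f(x)|\le|v|\int_0^1|\nabla f(x+uv)|\,du$. Since translation also preserves (H1), it suffices to prove $\sqrt t\int|\nabla f|\,G_t\,dx\le C$.

Let $\Psi(x)=x+\sqrt t\,(Kx-f(x))$. By (H1), $\langle\Psi(x)-\Psi(y),x-y\rangle\ge|x-y|^2$, so $\Psi$ does not decrease distances. Thus $\Psi$ is injective, and all singular values of $\nabla\Psi$ are at least $1$. It follows that $1\le|\nabla\Psi|\le|\det\nabla\Psi|$, and hence
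$$\sqrt t\,|\nabla f|\le 1+K\sqrt t+|\nabla\Psi|\le C|\det\nabla\Psi| .$$
Since $f$ is bounded, $|\Psi(x)|^2\le L(|x|^2+t)$ for some $L=L(K,T)$. Therefore $G_t(x)\le CG_{Lt}(\Psi(x))$. A change of variables gives
$$\sqrt t\int|\nabla f|\,G_t\,dx\le C\int G_{Lt}(\Psi(x))\,|\det\nabla\Psi(x)|\,dx\le C. \qquad ∎$$

Now put
$$U_s=X^n_s-X^n_{\eta(s)},\qquad D_s=\big|b(s,X^n_s)-b(\eta(s),X^n_{\eta(s)})\big|,\qquad Q=\int_0^TD_s\,ds .$$

**Lemma 3.** $\mathbb EQ^p\le C_p\,n^{-p/2}$ *for all $p\ge1$.*

*Proof.* Let $t_k<s<t_{k+1}$ with $k\ge1$. By (2), the conditional density of $U_s$ given $\mathcal F_{t_k}$ is at most $CG_{s-t_k}$. Using (H3) and Lemma 1, and then Lemma 2 and $s\le2t_k$, we get
$$\mathbb ED_s\le K\sqrt h+C\iint|b(s,x+v)-b(s,x)|\,G_{t_k}(x-x_0)\,G_{s-t_k}(v)\,dx\,dv\le C\sqrt{h/s}.$$
The first step contributes at most $2Kh$ to $Q$. Hence $\mathbb EQ\le C\sqrt h$.

This bound does not depend on the starting point, and it holds for time-shifted coefficients on any shorter interval. Apply it to the scheme restarted at the first grid point $t_k\ge s$. This gives
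$$\mathbb E\Big[\int_s^TD_u\,du\,\Big|\,\mathcal F_s\Big]\le2Kh+C\sqrt h\le C\sqrt h .$$
For an integer $p$, integrate out $s_p,\dots,s_1$ in turn to obtain
$$\mathbb EQ^p=p!\;\mathbb E\int_{0<s_1<\dots<s_p<T}D_{s_1}\cdots D_{s_p}\,ds_1\cdots ds_p\le p!\,(C\sqrt h)^p .$$
Jensen's inequality covers the other values of $p$. ∎

## 3. Proof of the Theorem

Put $\delta=n^{-1/2}$ and $V_s=1+|U_s|^2/\delta^2$. The coefficients are bounded, so $Y_T^*$ has moments of all orders. For the same reason $|U_s|\le C(h+|W_s-W_{\eta(s)}|)$, so $\mathbb EV_s^p\le C_p$.

The diffusion coefficient of $Y$ is $S_s=\sigma(s,X_s)-\sigma(\eta(s),X^n_{\eta(s)})$. By (H2) and (H3),
$$|S_s|^2\le C\big(|Y_s|^{1+2\alpha}+|U_s|^{1+2\alpha}+h\big)\le C\big(|Y_s|^{1+2\alpha}+\delta^{1+2\alpha}V_s\big). \tag{3}$$

For $\varepsilon>0$ let $\phi_\varepsilon(y)=\sqrt{\varepsilon^2+|y|^2}$. Then
$$\nabla\phi_\varepsilon(y)=\frac{y}{\phi_\varepsilon(y)},\qquad 0\le\nabla^2\phi_\varepsilon\le\frac I{\phi_\varepsilon},\qquad\text{and}\quad \phi_\varepsilon''=\frac{\varepsilon^2}{\phi_\varepsilon^3}\ \text{ if } d=1 .$$
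Adding and subtracting $b(s,X^n_s)$ and using (H1), we find
$$\big\langle\nabla\phi_\varepsilon(Y_s),\ b(s,X_s)-b(\eta(s),X^n_{\eta(s)})\big\rangle\le K|Y_s|+D_s .$$
Itô's formula for $\phi_\varepsilon(Y_t)$ therefore gives
$$|Y_t|\le\varepsilon+Q+K\int_0^t|Y_s|\,ds+C\int_0^t|\nabla^2\phi_\varepsilon(Y_s)|\,|S_s|^2\,ds+M_t, \tag{4}$$
where $M$ is a continuous martingale with $M_0=0$ and $d\langle M\rangle_s\le|S_s|^2ds$.

### Part (a)

Take $\varepsilon=\delta$. By (3) with $\alpha=\frac12$,
$$|\nabla^2\phi_\delta(Y_s)|\,|S_s|^2\le C\,\frac{|Y_s|^2+\delta^2V_s}{\phi_\delta(Y_s)}\le C(|Y_s|+\delta V_s).$$
Let $p\ge2$. Take the supremum in time and the $p$-th moment in (4). Use Lemma 3 for $Q$, BDG and (3) for $M$, and Jensen's inequality for the time integrals. The result is
$$\mathbb E(Y_t^*)^p\le C_p\,\delta^p+C_p\int_0^t\mathbb E(Y_s^*)^p\,ds .$$
Gronwall's inequality proves (a) for $p\ge2$. Jensen's inequality gives it for $1\le p<2$.

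### Part (b): stopping times

Now $d=1$ and $\alpha<\frac12$. Since $V_s\ge1$, (3) gives $|S_s|^2\le C\phi_\delta(Y_s)^{1+2\alpha}V_s$. Take expectations in (4) at time $t\wedge\tau$, and apply Lemma 3 and Gronwall's inequality to $t\mapsto\mathbb E|Y_{t\wedge\tau}|$. For every $\varepsilon>0$ we obtain
$$\mathbb E|Y_\tau|\le C\big(\delta+R(\varepsilon)\big),\qquad R(\varepsilon)=\varepsilon+\mathbb E\int_0^T\frac{\varepsilon^2\,\phi_\delta(Y_s)^{1+2\alpha}}{\phi_\varepsilon(Y_s)^3}\,V_s\,ds. \tag{5}$$

If $\alpha>0$, take $\varepsilon=\delta$. Since $\phi_\delta\ge\delta$, the fraction in (5) is at most $\delta^{2\alpha}$. So $R(\delta)\le Cn^{-\alpha}$.

If $\alpha=0$, average over $\varepsilon$. The identity $\int_\delta^\infty\varepsilon\,\phi_\varepsilon(y)^{-3}\,d\varepsilon=1/\phi_\delta(y)$ gives
$$\int_\delta^1R(\varepsilon)\,\frac{d\varepsilon}\varepsilon\le1+\mathbb E\int_0^TV_s\,ds\le C .$$
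As $\int_\delta^1d\varepsilon/\varepsilon=\frac12\log n$, some $\varepsilon$ satisfies $R(\varepsilon)\le C/\log n$.

In both cases $\delta\le Cr_n$, so
$$\mathbb E|Y_\tau|\le Cr_n. \tag{6}$$

### Part (b): the supremum

Both remaining bounds follow from (6) and the boundedness of the coefficients. For $\ell>0$ let $\tau_\ell=\inf\{t:|Y_t|\ge\ell\}\wedge T$. By continuity of $Y$, Markov's inequality and (6),
$$\mathbb P(Y_T^*\ge\ell)=\mathbb P(|Y_{\tau_\ell}|\ge\ell)\le Cr_n/\ell. \tag{7}$$

The event $\Gamma=\{Y_T^*\ge1\}$ belongs to $\mathcal F_{\tau_1}$, and $|Y|\le1$ up to time $\tau_1$. Hence
$$\mathbf 1_\Gamma Y_T^*\le(1+2KT)\mathbf 1_\Gamma+\sup_{t\le T}\Big|\int_0^t\mathbf 1_\Gamma\mathbf 1_{\{s>\tau_1\}}S_s\,dW_s\Big| .$$
The stochastic integral has quadratic variation at most $C\mathbf 1_\Gamma$. So BDG and (7) give $\mathbb E[\mathbf 1_\Gamma(Y_T^*)^p]\le C_p\,\mathbb P(\Gamma)\le C_p\,r_n$.

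Using (7) also for the levels $\ell<1$, we conclude that for every $p\ge1$,
$$\mathbb E(Y_T^*)^p\le C_p\,r_n+\int_0^1p\,\ell^{p-1}\min\{1,Cr_n/\ell\}\,d\ell .$$
The right side is at most $C_p\,r_n$ if $p>1$, and at most $Cr_n\log(2+1/r_n)$ if $p=1$. This proves the Theorem. ∎

## 4. Remarks

**Schemes with unfrozen time.** Corollaries 2.13 and 2.14 of [1] concern schemes in which the time argument of $b$, or of both coefficients, is $s$ instead of $\eta(s)$. The same proof covers them. The increments are still conditionally Gaussian. In Lemma 1, one replaces $hb(t_k,\cdot)$, and where appropriate $ha(t_k,\cdot)$, by the integral of that coefficient over $[t_k,t_{k+1}]$. Hypothesis (H3) was used only to change a time argument from $\eta(s)$ to $s$, in Lemma 3 and in (3). If neither time argument is frozen, the Theorem therefore holds without (H3), including part (a) in every dimension.

**Uniformity in $\alpha$.** The constants in the Theorem do not depend on $\alpha$, but the comparison of $r_n\log(2+1/r_n)$ with $n^{-2\alpha^2}$ does. A constant independent of $\alpha$ in that weaker bound can be obtained as in [1]. For $0<\alpha<\frac12$, apply BDG to (4) with $\varepsilon=\delta$, and use $|Y_s|^{1+2\alpha}\le Y_T^*|Y_s|^{2\alpha}$, the Cauchy–Schwarz and Jensen inequalities, and (6). This gives $\mathbb EY_T^*\le Cr_n+Cr_n^{\alpha}(\mathbb EY_T^*)^{1/2}$, and so $\mathbb EY_T^*\le Cn^{-2\alpha^2}$.
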